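# A short proof of the metastability cascade in the SOS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheissari and Lubetzky proved that the Glauber dynamics of the low-temperature (2+1)-dimensional solid-on-solid model, above a floor and in a downward field, undergoes an infinite sequence of dynamical phase transitions. We give a short proof of their theorem that uses no cluster expansion and no Pirogov–Sinai theory. One chessboard estimate, uniform in the field, shows that the surface is almost flat in every block. The critical fields, the bottleneck and spatial mixing then follow by convexity and monotonicity.

## 1. Introduction

Let $\Lambda=[-n/2,n/2]^2\cap\mathbb Z^2$ and $\lambda>0$. The solid-on-solid (SOS) measure on height functions $\varphi:\Lambda\to\{0,\dots,n\}$, with $\varphi=0$ off $\Lambda$, is
$$\mu(\varphi)\propto\exp\Big(-\beta\sum_{x\sim y}|\varphi_x-\varphi_y|-\lambda\sum_x\varphi_x\Big).$$
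The Glauber dynamics changes one height by $\pm1$, jumping from $\varphi$ to $\varphi'$ at rate $\mu(\varphi')/(\mu(\varphi)+\mu(\varphi'))$. Let $\mathcal E$ be its Dirichlet form, and let $\tau=\mathrm{gap}^{-1}=\sup_g \mathrm{Var}_\mu(g)/\mathcal E(g)$.

**Theorem.** *Let $\beta$ exceed an absolute constant and put $q=e^{-4\beta}$. There are critical points $\lambda_k\in[q^{k+1.1},q^{k+0.9}]$, $k\ge0$, such that the following holds with*
$$d=\min_k|\lambda_k-\lambda|,\qquad d^+=\min\{\lambda_k-\lambda:\lambda_k\ge\lambda\}.$$

*(a) Always $\tau\ge1/2$. If $d>\varepsilon$, then $\tau\le C(\beta,\varepsilon)$ for all $n$.*

*(b) If $\lambda_{k+1}<\lambda<\lambda_k$ and $d^+\ge20\beta(k+1)/n$, then $\tau\ge n^{-2}\exp[1/(10d^+)]$.*

*(c) If $\lambda\le1$ and $n\ge10$, then $\tau\le\exp[C(\beta)(\log n)^2(\log n+1/d)]$.*

This contains the main theorem of Gheissari and Lubetzky [GL, Theorem 1.1]. Part (a) is its first item. For its second item, let $n\ge2$ and $20\beta(\log n)/n\le d^+\le\varepsilon$. Then $\lambda\in(\lambda_{k+1},\lambda_k)$ for some $k$, and $1/n\le d^+\le\lambda_k\le e^{-3(k+1)}$. Hence $k+1\le\log n$, $n\ge10$ and $d\le1$, and the theorem gives
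$$\tfrac12\vee n^{-2}\exp\Big[\frac1{10d^+}\Big]\le\tau\le\exp\Big[\frac{C(\log n)^3}{d}\Big].$$
Parts (a) and (b) determine the sequence $(\lambda_k)$, so it is the sequence of [GL].

In [GL] the rates $P$ are normalised over three heights instead of two. That rule is exactly reversible only after symmetrisation, so we read its gap as that of the form $\frac12\sum\mu(\varphi)P(\varphi,\varphi')(g(\varphi)-g(\varphi'))^2$. Raising a height by one multiplies the weight by at most $e^{4\beta}$, so this form lies between $\mathcal E/(2+2e^{4\beta})$ and $\mathcal E$. All the bounds therefore carry over.

### Previous work

Dinaburg and Mazel [DM] obtained the infinite sequence of layering transitions in equilibrium. Cesi and Martinelli [CM] treated the statics and dynamics of the first $\lfloor e^{\beta/20000}\rfloor$ transitions. Caputo, Lubetzky, Martinelli, Sly and Toninelli [CLMST] treated the dynamics at $\lambda=0$.

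The theorem for all $k$, with the rate of the slowdown, is due to [GL], and theirs is the only proof I know of. It runs an induction on renormalised weights of "elementary" contours, sums over trees of non-elementary contours, applies cluster expansions to elementary and truncated partition functions, and then uses a multiscale isoperimetric argument one layer at a time.

### What is new

The contribution is the proof. It replaces all of those steps by four short ones.

1. On a torus, large blocks are flat, whatever the field (§3). This does not require knowing which height is stable.
2. The derivative of the free energy is therefore always close to an integer. The critical points are where that integer changes (§4).
3. A block whose average height is a half-integer is not flat. This is the bottleneck (§5).
4. The FKG inequality spreads the cost of a boundary condition over many blocks, which turns the torus estimate into exponential spatial mixing (§6).

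The passage from spatial mixing to upper bounds (§7 and §8) follows known lines and is given in full. No result about the SOS model is quoted. The method needs reflection positivity, so it is less robust under changes of the interaction than cluster expansion.

Step 2 is a forbidden-gap argument in the spirit of Biskup and Kotecký [BK]. Velenik [V] used chessboard estimates for wetting of gradient fields. The restricted dynamics in §5 follows Schonmann [S]. Section 6 draws on disagreement percolation [vdB] and on the comparison of volume and surface costs in [SS].

## 2. Preliminaries

Throughout, $\beta$ exceeds a large absolute constant. A square of side $s$ has $s^2$ sites, and $B_R(x)$ is the $\ell^\infty$ ball of radius $R$ about $x$. We use the following general tools.

**Monotonicity** (the Holley and FKG inequalities [GHM]). SOS measures increase stochastically with the boundary condition, floor and ceiling, and decrease with $\lambda$. Increasing events are positively correlated, also on a torus.

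Identify $\varphi$ with the set of *cubes* $\{(x,j):1\le j\le\varphi_x\}$. The dynamics resamples each cube at rate one, given all the others. The probability that a cube is present after its update increases with the configuration. Hence using common clocks and uniform variables preserves the order between chains.

**Censoring** [PW, Theorem 1.1]. Start the chain from the top configuration and ignore the updates of prescribed cubes during prescribed time intervals. The resulting law stochastically dominates the uncensored one. The reverse holds from the bottom configuration.

**Finite reversible chains** [LP, Chapters 12–14]. Let $\pi$ be the stationary law.

- The total variation distance to $\pi$ at time $t$ is at most $e^{-t\,\mathrm{gap}}/\min\pi$.
- If any two starting states can be coupled by time $T$ with probability at least $1/2$, then $\mathrm{gap}\ge(\log2)/T$.
- (Cheeger) If total jump rates are at most $J$ and the flow out of each set $S$ is at least $h\min(\pi(S),\pi(S^c))$, then $\mathrm{gap}\ge h^2/(2J)$.
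- (Path coupling) If configurations at $\ell^1$ distance one can be coupled so that their expected distance decreases at rate at least $r$, then $\mathrm{gap}\ge r$.

The chessboard estimate is stated in §3.

On a square of side $s$ with zero boundary condition, let $\nu_s$ and $Z_s(\lambda)$ be the measure and partition function with floor and field but no ceiling. Let $\hat\nu_s$ and $\hat Z_s$ be those with no floor, field or ceiling. We recall the classical Peierls bound.

**Lemma 1.** *For $j\ge0$ we have $\hat\nu_s(\varphi_x\ge j)=\hat\nu_s(\varphi_x\le-j)\le2q^j$. If $n\ge10$, $s\le n+1$ and $H_0=2\lceil\log n\rceil$, then*
$$\nu_s(\max\varphi\ge H_0)\le n^{-10}.\tag{1}$$

*Proof.* If $\varphi_x\ge j$, let $A_i$ be the cluster of $x$ in $\{\varphi\ge i\}$ with its holes filled, for $1\le i\le j$. Subtracting $\sum_i\mathbf 1_{A_i}$ shows that a given nested sequence has probability at most $\prod_ie^{-\beta|\partial A_i|}$. The set $\{x\}$ has weight $q$, and all other sets together have weight at most $\sum_{r\ge6}r3^re^{-\beta r}\le q/2$. The singletons come last in the sequence, so the total is at most $\sum_i(q/2)^iq^{j-i}\le2q^j$.

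For (1), take $j=H_0/2$ and $\hat\varphi\sim\hat\nu_s$. Then $\nu_s$ is dominated by the law of $j+\hat\varphi$ conditioned to be nonnegative. A union bound gives $\nu_s(\max\varphi\ge2j)\le8s^2q^j\le n^{-10}$. ∎

## 3. Blocks are flat

Consider the model with floor and field, and no ceiling, on the torus of side $M$. Let $Z_{\mathbb T}$ be its partition function, and let $\mathbb P=\mathbb P_\lambda$ be the law of two independent samples $(\varphi,\psi)$. We let $M\to\infty$ along the factorials. *Every torus estimate is asserted for $M$ large, all other parameters being fixed.*

The zero configuration gives a lower bound on $Z_{\mathbb T}$. Keeping only the edges of a spanning tree, and the field at its root, gives an upper bound:
$$1\le Z_{\mathbb T}(\beta,\lambda)\le Z_{\mathbb T}(\beta/2,\lambda)\le\frac{\coth(\beta/4)^{M^2}}{1-e^{-\lambda}}\le2^{M^2}.\tag{2}$$

Tile the torus by $N=(M/\ell)^2$ disjoint square blocks of side $\ell$. For an event $E$ in a reference block, let $E^b$ be its copy in block $b$, obtained by successive reflections in the lines between blocks. Put
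$$\|E\|=\|E\|_\lambda=\mathbb P\Big(\bigcap_bE^b\Big)^{1/N}.$$
The kernel $e^{-\beta|i-j|}$ is positive definite, so $\mathbb P$ is reflection positive across these lines. The **chessboard estimate** ([FILS]; see [B, Theorem 5.8 and Lemma 5.9]) states that, for block events $E_b$, $E$ and $F$,
$$\mathbb P\Big(\bigcap_b(E_b)^b\Big)\le\prod_b\|E_b\|,\qquad \|E\cup F\|\le\|E\|+\|F\|.\tag{3}$$

In this section $u$ denotes either $\varphi$ or $\varphi-\psi$. A bar denotes the average over a block.

**Lemma 2.** *Let $\vartheta=16e^{-\beta/4}$. For all integers $a_e\ge0$,*
$$\mathbb P\big(|\nabla_eu|\ge a_e\text{ for all edges }e\big)\le\vartheta^{\sum_ea_e}.$$

*Proof.* Take $\ell=2$, and let $E_a$ be the event that $|\nabla_eu|$ sums to at least $a$ over the four edges of the block. If $E_a$ occurs in every block, the absolute gradients of $\varphi$ and $\psi$ total at least $aN$. By Markov's inequality and (2), this has probability at most $e^{-\beta aN/2}4^{M^2}$. Thus $\|E_a\|\le256e^{-\beta a/2}\le\vartheta^{2a}$ for $a\ge1$.

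Every edge lies inside a block of this tiling or of its translate by $(1,1)$. One of the two tilings carries at least half of $\sum a_e$. Apply (3) to that tiling. ∎

Now fix any $\ell$ and regard a block as a graph. For each integer $j$, the edges of the block joining $\{u\ge j\}$ to $\{u<j\}$ form a cut. Split it, by a fixed rule, into disjoint minimal cuts, called the *contours of level $j$*. Counted with multiplicity over all levels, exactly $|\nabla_eu|$ contours contain the edge $e$.

Put $\alpha(\gamma)=|\gamma|\min(|\gamma|,\ell)$. Call $u$ **flat** in the block if
$$\sum_\gamma\alpha(\gamma)\le\ell^2/100,$$
where the sum is over contours with multiplicity. Otherwise call $u$ **rough**.

**Lemma 3.** *For every $\lambda>0$ and every $\ell$:*

*(i) $\|u\text{ is rough}\|\le e^{-\ell}$.*

*(ii) If $u$ is flat, then $\bar u$ is within $0.01$ of an integer.*

*(iii) If $u$ is flat, $\ell$ is odd, and a path in $\{u\ge1\}$ joins the centre of the block to its boundary, then $\bar u\ge0.99$.*

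*Proof.* (i) A minimal cut is a cycle of the planar dual, so a block has at most $\ell^24^r$ minimal cuts with $r$ edges. Let $m_\gamma$ be the multiplicity of the minimal cut $\gamma$ as a contour, and let $t=200/\ell$. Since $t\alpha(\gamma)\le200|\gamma|$,
$$e^{t\alpha(\gamma)m_\gamma}\le1+t|\gamma|^2\sum_{j\ge1}e^{200j|\gamma|}\mathbf 1\{m_\gamma\ge j\}.$$
Multiply over all minimal cuts of all blocks and expand. Lemma 2 gives $\mathbb P(m_\gamma\ge j_\gamma\text{ for all }\gamma)\le\prod_\gamma\vartheta^{j_\gamma|\gamma|}$. Hence, for large $\beta$,
$$\mathbb E\,e^{t\sum_\gamma\alpha(\gamma)m_\gamma}\le\exp\Big(Nt\ell^2\sum_{r\ge1}2r^2(4e^{200}\vartheta)^r\Big)\le e^{N\ell}.$$
If every block is rough, the exponent on the left exceeds $2N\ell$. Markov's inequality gives (i).

(ii) Each contour $\gamma$ has at most $\ell/10$ edges, so some row and some column contain no edge of $\gamma$. They intersect, so they lie on the same side of $\gamma$. Call the other side the *interior* of $\gamma$. A row or column that meets the interior also meets the uncut column or row, so it contains an edge of $\gamma$. Thus the interior meets at most $|\gamma|$ rows and at most $|\gamma|$ columns.

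The interiors therefore have total size at most $\ell^2/100$, and some site $y$ lies in none of them. If $\mathbf 1\{u\ge j\}$ differs at $x$ and $y$, then $x$ is interior to a contour of level $j$. Hence $\sum_x|u_x-u_y|\le\ell^2/100$.

(iii) The path crosses no contour of level 1, and it meets too many rows or columns to lie inside one. So it avoids their interiors. This forces $u_y\ge1$, and so $\bar u\ge0.99$. ∎

## 4. The critical points

Let $f_M(\lambda)=M^{-2}\log Z_{\mathbb T}$ and $m_M=-f_M'=\mathbb E\varphi_0$. The function $f_M$ is convex, so (2) at $\lambda$ and $\lambda/2$ gives $m_M\le2/\lambda$.

Cut the torus into squares of side $s$, and replace $|\varphi_x-\varphi_y|$ by the larger quantity $\varphi_x+\varphi_y$ on the $2M^2/s$ cut edges. This produces independent squares with zero boundary condition. Using Jensen's inequality for the lower bound,
$$s^2f_M-4\beta s\,m_M\le\log Z_s\le s^2f_M.\tag{4}$$
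Hence $f=\lim_Mf_M=\lim_ss^{-2}\log Z_s$ exists and is convex. The function $m=-f'$ is defined off a countable set and is nonincreasing. Where defined, it is the limit of $m_M$ and also of the average height under $\nu_s$.

For $0<t<\lambda$, Markov's inequality for $\exp(\pm t\sum_x\varphi_x)$ gives
$$\|\bar\varphi\ge a\|\le e^{\ell^2[f_M(\lambda-t)-f_M(\lambda)-ta]},\qquad\|\bar\varphi\le a\|\le e^{\ell^2[f_M(\lambda+t)-f_M(\lambda)+ta]}.\tag{5}$$

**Proposition 4.** *There are $\lambda_k\in[q^{k+1.1},q^{k+0.9}]$, $k\ge0$, such that $|m-k|\le0.01$ on $(\lambda_k,\lambda_{k-1})$, where $\lambda_{-1}=\infty$. For every $\lambda$ in this interval and every $\ell$,*
$$\big\|\,|\bar\varphi-k|\ge0.4\,\big\|\le2e^{-d\ell^2/3}.\tag{6}$$

*Proof.* **The slope is almost an integer.** Let $f$ be differentiable at $\lambda$, and let $\epsilon>0$. By (5) with $t$ small, $\|\,|\bar\varphi-m|\ge\epsilon\,\|\le2e^{-c\ell^2}$ for some $c>0$ independent of $\ell$. For large $\ell$, this bound and $\|\varphi\text{ is rough}\|$ sum to less than one. By subadditivity, some flat configuration has $|\bar\varphi-m|<\epsilon$.

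By Lemma 3(ii), $m(\lambda)$ is within $0.01$ of an integer $h(\lambda)\ge0$. The function $h$ is nonincreasing. Define
$$\lambda_k=\inf\{\lambda:h(\lambda)\le k\}.$$

**Location.** We compare $Z_s$ with $\hat Z_s$ in both directions.

First let $s$ be even, and restrict $\hat Z_s$ to configurations that are nonnegative on odd sites. Consider an even site with neighbouring heights $a_1,\dots,a_4\ge0$. Its nonnegative heights have total weight at most 2, while height $-1$ has weight $qe^{-\beta\sum a_i}$. Since $1+z/2\ge e^{z/4}$ on $[0,1]$,
$$\hat Z_s\ge Z_s(\lambda)\,\nu_s\Big[\exp\Big(\lambda\sum_x\varphi_x+\frac q4\sum_{x\text{ even}}e^{-\beta\sum_{y\sim x}\varphi_y}\Big)\Big].$$
By symmetry, odd and even sites have the same average expected height. Applying Jensen's inequality to both exponentials gives, along even $s$,
$$\liminf s^{-2}\log\hat Z_s\ge f+\lambda m+\tfrac18q^{m+1}.\tag{7}$$

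Next fix an integer $j\ge0$, and let $\chi=j+\hat\varphi$ with $\hat\varphi\sim\hat\nu_s$. Put $v(i)=1$ for $i>0$ and $v(i)=(1-q)q^{-i}$ for $i\le0$. The weights $\prod_xv(\chi_x)$ sum to one over all $\chi$ with a given positive part $\chi^+$. Taking positive parts does not increase gradients, so
$$Z_s(\lambda)\ge e^{-4\beta sj}\,\hat Z_s\,\hat\nu_s\Big[\prod_xv(\chi_x)e^{-\lambda\chi_x^+}\Big].$$
By Lemma 1, $\hat\nu_s(\chi_x\le0)\le2q^j$ and $\hat\nu_s[\chi_x^-]\le3q^{j+1}$. By symmetry, $\hat\nu_s[\chi_x^+]=j+\hat\nu_s[\chi_x^-]$. Jensen's inequality gives
$$\limsup s^{-2}\log\hat Z_s\le f+\lambda(j+0.01)+16\beta q^{j+1}.\tag{8}$$

Together, (7) and (8) give
$$\lambda(m-j-0.01)+\tfrac18q^{m+1}\le16\beta q^{j+1}\qquad(j\ge0).$$
Suppose $h(\lambda)=k$. Taking $j=k+1$ yields $\lambda\ge q^{k+1.1}$. If $k\ge1$, taking $j=k-1$ yields $\lambda\le q^{k-0.1}$. Hence $q^{k+1.1}\le\lambda_k\le q^{k+0.9}$.

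**Concentration.** Apply (5) with $t=d$ and $a=k\pm0.4$. Both brackets have limits at most $-0.39d$, which proves (6). ∎

Note that $d<\lambda$ always, since $\lambda_k\to0$.

## 5. The lower bounds

For $g=\mathbf 1\{\varphi_0=0\}$ and $p=\mu[g]$, we have $\mathcal E(g)\le\min(p,1-p)\le2\,\mathrm{Var}_\mu(g)$. So $\tau\ge1/2$.

We now prove (b). Let $\delta=d^+=\lambda_k-\lambda$ and $\ell=\lfloor1/(4\delta)\rfloor$. Since $\delta\le q^{0.9}$, both $\ell$ and $\delta\ell^2$ are large. Let $s\in\{n,n+1\}$ be the side of $\Lambda$. Embed $\Lambda$ in the torus, and align the tiling with a corner of $\Lambda$. Set
$$F=\{\bar\varphi\le k+\tfrac12\},\qquad A=\bigcap_bF^b.$$
Configurations on $\Lambda$ are extended by zero, so $A$ is also an event under $\mu$.

**Step 1: $\mu(A)\le1/2$.** On $A$ we have $\sum_x\varphi_x\le(k+\frac12)(s+\ell)^2\le(k+0.6)s^2$, because $\ell/s\le1/(80\beta(k+1))$. By (1), Markov's inequality, (4) and Proposition 4,
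$$\mu(A)\le2\nu_s(A)\le2e^{\delta(k+0.6)s^2}\frac{Z_s(\lambda_k)}{Z_s(\lambda)}\le2e^{-0.39\delta s^2+4\beta s(k+1.01)}\le\tfrac12.$$
The last step uses $\delta s\ge20\beta(k+1)$.

**Step 2: rough blocks are rare given $A$.** Let $\lambda'=\lambda_k+\delta$. Since $\lambda_{k-1}\ge3\lambda_k$, its distance to the critical points is $\delta$. By (6), the event $G=\{|\bar\varphi-k|<0.4\}$ has $\|G\|_{\lambda'}\ge1/2$. Proposition 4 also gives $f(\lambda)-f(\lambda')\le(2k+1.02)\delta$. Changing the field back to $\lambda$,
$$\|F\|_\lambda\ge\|G\|_\lambda\ge\|G\|_{\lambda'}\,e^{\ell^2[2\delta(k-0.4)-f_M(\lambda)+f_M(\lambda')]}\ge\tfrac12e^{-2\delta\ell^2}\ge\tfrac12e^{-\ell/2}.$$
Since $\mathbb P(A)=\|F\|^N$, the chessboard estimate and Lemma 3(i) give, for each block $b$,
$$\mathbb P(\varphi\text{ is rough in }b\mid A)\le\frac{e^{-\ell}\,\|F\|^{N-1}}{\|F\|^N}\le2e^{-\ell/2}.\tag{9}$$

**Step 3: the chain stays in $A$.** Let $Y$ be the torus dynamics with all moves out of $A$ suppressed, started from its stationary law $\mathbb P(\cdot\mid A)$. Let $\zeta$ be the first time a move at a site of $\Lambda$ is suppressed, and let $V(Y_t)$ be the rate of such attempts.

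A move can be suppressed only in a block with $|\bar\varphi-k-\frac12|<\ell^{-2}$. Such a block is rough by Lemma 3(ii). So (9) gives $\mathbb EV\le2s^2e^{-\ell/2}$. By Jensen's inequality,
$$\Pr(\zeta>t)=\mathbb E\exp\Big(-\int_0^tV(Y_r)\,dr\Big)\ge\exp(-2s^2e^{-\ell/2}t).$$

Let $X$ be the dynamics on $\Lambda$ started from zero. In the monotone coupling $X\le Y$ before time $\zeta$, because suppressed moves outside $\Lambda$ occur where $X=0$. Since $A$ is decreasing, $X$ stays in $A$ until $\zeta$.

On the other hand, every $g$ supported on $A$ has $\mathcal E(g)\ge\mathrm{Var}_\mu(g)/\tau\ge\mu[g^2]/(2\tau)$, by Step 1. So $X$ stays in $A$ up to time $t$ with probability at most $e^{-t/(2\tau)}/\mu(\varphi\equiv0)$. Letting $t\to\infty$,
$$\tau\ge\frac{e^{\ell/2}}{4s^2}\ge n^{-2}e^{1/(10\delta)}.$$
This proves (b). ∎

## 6. Spatial mixing

Write $\mu_D^\xi$ for the measure on a finite set $D$ with ceiling $H$ and boundary condition $\xi$ taking values in $\{0,\dots,H\}$. We need two regimes:

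- **Regime I**, for part (c): $H=H_0$ and $1/n\le\lambda\le1$.
- **Regime II**, for part (a): $H=n$ and $\lambda\ge\varepsilon$.

**Lemma 5.** *There are positive integers $w\le\kappa$ such that, for every square $W$ of side $w$, every $x\in W$ and every $\xi$,*
$$\mu_W^\xi(\varphi\equiv0)\ge e^{-\kappa},\qquad\mu_W^\xi[\varphi_x^2]\le\kappa^2,\qquad\mathbb P(\varphi_0=0)\ge e^{-\kappa}.$$
*In Regime I we may take $w=1$ and $\kappa=\lceil5\beta H\rceil$. In Regime II both depend only on $\beta$ and $\varepsilon$.*

*Proof.* Shifting the surface by one shows that $\mathbb P(\min\varphi\ge1)=e^{-\lambda M^2}$. By FKG, $\mathbb P(\varphi_0\ge1)\le e^{-\lambda}$, which gives the third bound. In Regime I the other two follow from $\mu_{\{x\}}^\xi(0)\ge e^{-4\beta H}/(H+1)$ and $\varphi_x\le H$.

For Regime II (compare [CM]), let $W$ be any square of side at least $w=\lceil8\beta/\varepsilon\rceil$. The energy of $\varphi$ relative to the zero configuration is $\sum_{j\ge1}e_j(\{\varphi\ge j\})$. Here $e_j(S)$ is $\lambda|S|$ plus $\beta$ times the change in the number of boundary edges when $S\subset W$ is added to $\{\xi\ge j\}\setminus W$.

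Along a row or column, including its two outside end sites, this change is nonnegative unless $S$ contains the whole row or column. In that case it is at least $-2$. There are at most $2|S|/w$ such rows and columns, so
$$e_j(S)\ge(\lambda-4\beta/w)|S|\ge\varepsilon|S|/2.\tag{10}$$
Thus $\mu_W^\xi(\varphi)\le\mu_W^\xi(0)\exp(-\frac\varepsilon2\sum_x\varphi_x)$. Summing over $\varphi$ gives both bounds. ∎

By FKG and the Markov property, $\varphi$ vanishes on a union of $j$ squares of side $w$ with probability at least $e^{-j\kappa}$, whatever the heights outside that union.

Define the influence of the boundary at distance $R$ by
$$\eta(R)=\mu^H_{B_R(x)}[\varphi_x]-\mu^0_{B_R(x)}[\varphi_x],$$
where the superscripts denote constant boundary conditions.

**Proposition 6.** *Let $n\ge10$. In either regime, if $350\kappa(1+1/d)\le R\le n$, then*
$$\eta(R)\le4\kappa\,e^{-R/(300\kappa)}.$$

*Proof.* Let $\ell$ be the largest odd integer not exceeding $R/(69\kappa)$. Then $\ell\ge3+3/d$. Let $E_x$ be the event that a path in $\{\varphi>\psi\}$ joins $x$ to the boundary of the block of side $\ell$ centred at $x$. Put
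$$p=\big(\mu^H_{B_R(x)}\otimes\mu^0_{B_R(x)}\big)(E_x).$$

**Reduction to $p$.** Reveal the set $\mathcal C$ of sites joined to the outside of $B_R(x)$ by a path in $\{\varphi>\psi\}$, together with all sites adjacent to $\mathcal C$ or to the outside. On the revealed sites not in $\mathcal C$ we have $\varphi\le\psi$. By monotonicity, $\varphi$ is then stochastically below $\psi$ on the unrevealed sites. Hence, by Cauchy–Schwarz and Lemma 5,
$$\eta(R)\le\mathbb E[\varphi_x;\,x\in\mathcal C]\le\kappa\sqrt p.$$

**On the torus.** If $E_x$ holds and $\varphi-\psi$ is flat, then $\bar\varphi-\bar\psi\ge0.99$ by Lemma 3(iii). So $\bar\varphi$ and $\bar\psi$ cannot both be within $0.4$ of the same integer. By Lemma 3(i) and (6),
$$\|E_x\|\le e^{-\ell}+4e^{-d\ell^2/3}\le5e^{-\ell}.$$

**The cost of the boundary.** Let $K=68\kappa$, and let $Q$ be a square of side $L=K\ell$ made of $K^2$ blocks. Enlarge it to $Q^+$ by adding a ring of width $w$. The ring is a union of at most $12L$ squares of side $w$. For every $\xi$ and every configuration $\omega$ on $Q$,
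$$\mu^\xi_{Q^+}(\varphi_Q=\omega)\le e^{12\kappa L}\mu_Q^0(\omega)\le2e^{12\kappa L}\nu_L(\omega)\le e^{17\kappa L}\,\mathbb P(\varphi_Q=\omega).\tag{11}$$
The first inequality sets the ring to zero. The second removes the ceiling, by (1). The third sets the $4L$ neighbours of $Q$ to zero on the torus, by FKG and Lemma 5.

**Sharing the cost.** The event $E_x$ is increasing in $\varphi$ and decreasing in $\psi$. For each of the $K^2$ block centres $x$ we have $Q^+\subset B_R(x)$. By monotonicity, each $E_x$ has probability at least $p$ under $\mu^H_{Q^+}\otimes\mu^0_{Q^+}$. FKG for $(\varphi,-\psi)$, followed by (11) and (3), gives
$$p^{K^2}\le\big(\mu^H_{Q^+}\otimes\mu^0_{Q^+}\big)\Big(\bigcap_xE_x\Big)\le e^{34\kappa L}\,(5e^{-\ell})^{K^2}.$$
Since $34\kappa L=K^2\ell/2$, we get $p\le5e^{-\ell/2}$. The claim follows from $\ell\ge R/(69\kappa)-2$. ∎

Write $\mathrm{TV}_S$ for the total variation distance between marginals on $S$. If $B_{R_z}(z)\subset D$ for each $z\in S$, then
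$$\mathrm{TV}_S(\mu_D^\xi,\mu_D^{\xi'})\le2\sum_{z\in S}\eta(R_z).\tag{12}$$
Indeed, couple each of the two measures monotonically with $\mu_D^0$. The expected discrepancy at $z$ is at most $\eta(R_z)$.

## 7. Proof of (c)

This section follows [GL, §6] and [CLMST]. We may assume $d>0$. Let $H=H_0$ and $\kappa=\lceil5\beta H\rceil$, and put
$$R=\lceil C_1\kappa(\log n+1/d)\rceil.$$
Constants here depend only on $\beta$. If $R\le n$, then $\lambda>d\ge1/n$, and Proposition 6 gives $\eta(R)\le n^{-20}$ for $C_1$ large. We first study the chain on $\Lambda$ with ceiling $H$, whose stationary law is $\mu_\Lambda^0$.

**Local domains.** Let $\rho(x)$ be the radius of the largest ball about $x$ contained in $\Lambda$. If $\rho(x)\ge R$, put $D_x=B_R(x)$. Otherwise let $D_x$ be the frame $\{\rho\le2R\}$. Let $\xi^+$ equal $H$ on $\Lambda$ and $0$ elsewhere. Then
$$\mu^{\xi^+}_{D_x}[\varphi_x]-\mu^0_{D_x}[\varphi_x]\le n^{-16}.\tag{13}$$
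For a ball this is the bound on $\eta(R)$. If $D_x=\Lambda$, the left side is zero. In the remaining case, apply (12) to the ring $\{\rho=R\}$, which separates $x$ from $\Lambda\setminus D_x$, and use the Markov property.

**Local mixing.** Each $D_x$ is a square of side $O(R)$ or a frame made of four rectangles of width $O(R)$. Sweeping these along their length orders the sites so that $O(R)$ edges join any initial segment to the rest of $D_x$.

Let $\pi$ be either measure in (13), and let $\varphi,\psi$ be independent samples from it. Let $\omega^i$ equal $\psi$ on the first $i$ sites and $\varphi$ on the others. Swapping $\varphi$ and $\psi$ on those sites changes their total energy by at most $CHR$. So the law of $\omega^i$ is at most $e^{CHR}\pi$.

One passes from $\omega^{i-1}$ to $\omega^i$ in at most $H$ moves at one site, which change the weight by a factor at most $e^{(4\beta+1)H}$. Cauchy–Schwarz along this path gives
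$$\mathrm{Var}_\pi(g)=\tfrac12\mathbb E\big(g(\varphi)-g(\psi)\big)^2\le|D_x|^2e^{C'HR}\,\mathcal E_\pi(g).$$
We also have $\log(1/\min\pi)\le CH|D_x|$ and $R\ge\log n$. Hence every local chain is within $n^{-20}$ of equilibrium at a time $T=e^{C_2HR}$.

**Global mixing with ceiling $H$.** Freezing the sites outside $D_x$ raises the chain started from the top and lowers the chain started from the bottom. By (13), their expected difference at $x$ at time $T$ is at most $n^{-16}+2Hn^{-20}$. Sum over $x$. From any start, the chain with ceiling $H$ is within $n^{-10}$ of $\mu_\Lambda^0$ at time $T$.

**Ceiling $n$.** Start the original chain from $\varphi\equiv n$. Run stages $a=n-H,n-H-1,\dots,0$, each of length $T$. In stage $a$, censor all cubes except those at levels $a+1,\dots,a+H$.

If $a\le\varphi\le a+H$ at the start of stage $a$, then $\varphi-a$ evolves during that stage exactly as the chain with ceiling $H$. By (1), the stage ends with $a\le\varphi\le a+H-1$, except with probability $2n^{-10}$. So the final law is within $2n^{-9}$ of $\mu_\Lambda^0$.

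For the chain started from zero, censor everything except the updates allowed in the last stage. Its final law is within $n^{-10}$ of $\mu_\Lambda^0$.

By the censoring inequality, the uncensored top and bottom chains end at expected $\ell^1$ distance at most $3n^{-9}\cdot n|\Lambda|<1/2$ in the monotone coupling. Therefore $\tau\le nT/\log2$, which proves (c). ∎

## 8. Proof of the upper bound in (a)

Let $d>\varepsilon$, so that we are in Regime II. For a square $Q$ of side $r\ge w$, call $V=Q\cap\Lambda$ a *cell*. All boundary conditions in this section vanish off $\Lambda$. Thus $\mu_V^\xi$ is $\mu_Q^\xi$ conditioned to vanish on $Q\setminus\Lambda$. In particular (10) applies, and the bounds of Lemma 5 hold on $W\cap\Lambda$ by monotonicity.

**Step 1: the chain in a cell has inverse gap at most $C(\beta,\varepsilon,r)$.** Join each $\varphi$ to zero by removing cubes level by level from the top, in a fixed order within each level.

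Suppose this path visits $\omega\ne0$, and let $j=\max\omega$. Then $\varphi\ge\omega$, and the two have the same cubes below level $j$. By (10),
$$\mu_V^\xi(\varphi)\le\mu_V^\xi(\omega)\,e^{4\beta r^2}\exp\Big(-\frac\varepsilon2\sum_x(\varphi_x-j)^+\Big).$$
There are at most $2^{r^2}$ choices for level $j$ of $\varphi$. So the paths through $\omega$ carry total mass at most $C\mu_V^\xi(\omega)$.

Each removal has rate at least $1/(1+e^{4\beta})$, and every path starting in a set $S\not\ni0$ must leave $S$. So the flow out of such a set is at least $\mu_V^\xi(S)/C'$. Cheeger's inequality proves the claim.

Taking $Q\supset\Lambda$ settles the case $n<10$. Assume from now on that $n\ge10$.

**Step 2: one boundary site has bounded influence.** Let $\xi\le\xi'$ differ only at a site $y\notin V$ adjacent to $V$. We claim that
$$\sum_{x\in V}\big(\mu_V^{\xi'}[\varphi_x]-\mu_V^\xi[\varphi_x]\big)\le I,\tag{14}$$
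where $I=I(\beta,\varepsilon)$ does not depend on $r$. As in Martinelli, Olivieri and Schonmann [MOS], the reason is that a ring around $y$ approaches the boundary of $V$ in only a few places. Put
$$S_i=\{z\in V:|z-y|_\infty=i^2\},\qquad D_i=\{z\in V:|z-y|_\infty>i^2\}.$$
Let $\rho(z)$ now be the radius of the largest ball about $z$ contained in the rectangle $V$.

The ring $S_{i+1}$ lies on four lattice lines. Call $i$ *good* if none of them is within distance $i$ of a parallel extreme row or column of $V$. The intervals $[(i+1)^2-i,(i+1)^2+i]$ are disjoint, so all but at most four indices are good. If $i$ is good and $j\le i$, at most eight sites of $S_{i+1}$ have $\rho=j$.

Fix a large integer $b=b(\beta,\varepsilon)$ and a good index $i\ge b$. Cover the at most $8b$ sites of $S_{i+1}$ with $\rho<b$ by one square of side $w$ in $Q$ each. Let $U\subset D_i$ be the union of these squares, intersected with $\Lambda$.

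For $z\in S_{i+1}$, the ball of radius $\min(i,\rho(z))$ about $z$ lies in $D_i$. By (12) and Proposition 6, any two boundary conditions for $D_i$ give laws on $S_{i+1}\setminus U$ at total variation distance at most
$$64\kappa\sum_{j\ge b}e^{-j/(300\kappa)}+64\kappa(i+1)^2e^{-i/(300\kappa)}\le\tfrac12.$$
Given the heights on $S_{i+1}\setminus U$, each measure makes $\varphi$ vanish on $U$ with probability at least $e^{-8b\kappa}$. So the two laws on all of $S_{i+1}$ are at distance at most $1-c$, where $c=\frac12e^{-8b\kappa}$.

Under $\mu_V^\xi$ and $\mu_V^{\xi'}$, the sequence $(\varphi_{S_i})_{i\ge1}$ is a Markov chain with the same transition kernels. We have shown that these kernels contract total variation by the factor $1-c$ at every good $i\ge b$. So the distance on $S_i$, and hence on $D_i$, is at most $(1-c)^{i-b-4}$.

By Cauchy–Schwarz and Lemma 5, a site of $D_i$ contributes at most $\kappa(1-c)^{(i-b-4)/2}$ to (14). Since $|D_i\setminus D_{i+1}|\le9(i+1)^4$, the sum is bounded, and (14) follows.

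**Step 3: block dynamics.** For every square $Q$ of side $r$ meeting $\Lambda$, resample $Q\cap\Lambda$ at rate one. Consider two configurations that differ by one at a single site $y$.

The $r^2$ squares containing $y$ remove the discrepancy. The at most $4r$ squares adjacent to $y$ each add at most $I$ to the expected $\ell^1$ distance, by (14) and the monotone coupling. The other squares leave the distance unchanged.

Fix an integer $r\ge\max(w,8I)$. By path coupling, this dynamics has gap at least $r^2/2$. Each site lies in $r^2$ cells, so Step 1 gives
$$\mathrm{Var}_\mu(g)\le\frac2{r^2}\sum_Q\mu\big[\mathrm{Var}_\mu(g\mid\varphi_{\Lambda\setminus Q})\big]\le2C(\beta,\varepsilon,r)\,\mathcal E(g).$$
This proves (a) and completes the proof of the theorem. ∎
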